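\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\An}{\mathbb{A}_n^+}
\newcommand{\ur}{\underline{r}}
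\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uX}{\underline{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step}~#1.}

\begin{document}

\title[Growing ensembles of area-tilted walks]
{The Airy line ensemble and growing ensembles of ordered walks under area tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ ordered random walks above a hard wall, each penalized by $\lambda$ times the area below it. For fixed $n$ and steps with exponential moments, Ioffe, Velenik and Wachtel showed that the scaling limit as $\lambda\downarrow0$ is the Dyson Ferrari--Spohn diffusion. We prove that this description persists for polynomially many walks. If the steps have $2+\gamma$ moments, $0<\gamma<1$, it holds for $n=o(\lambda^{-\gamma/(6+\gamma)})$, and the top walks converge to the Airy line ensemble as $n\to\infty$. The step distribution need not be symmetric or log-concave. For fixed $n$ and general self-potentials, a finite variance suffices once the system exceeds the correlation length by more than a logarithmic factor.
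\end{abstract}

\maketitle

\section{Introduction}

The level lines which surround a facet of a low-temperature crystal are commonly modelled by ordered random walks, pressed against a wall by an area tilt of small strength $\lambda$. A single such walk rescales to the diffusion of Ferrari and Spohn~\cite{FSp}, as shown by Ioffe, Shlosman and Velenik~\cite{ISV}. Ioffe, Velenik and Wachtel~\cite{IVW} proved that a fixed number $n$ of walks with exponential moments rescales to the Dyson Ferrari--Spohn diffusion.

In the underlying surface models the number of level lines grows with the size of the system. With this motivation, Ferrari and Shlosman~\cite{FSh} showed that the top path of the Dyson Ferrari--Spohn diffusion converges, as $n\to\infty$, to the Airy$_2$ process. Dimitrov and Serio~\cite{DS} obtained the whole Airy line ensemble of~\cite{CH}. For the walks these results give an iterated limit, first $\lambda\downarrow0$ and then $n\to\infty$, with no information on how large $n$ may be for a given $\lambda$.

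Joint limits are known for related models. For tilts which grow geometrically from one walk to the next, Serio~\cite{Se} treated the iterated limit, and Hegde, Kim and Serio~\cite{HKS} treated $n\le\lambda^{-\delta}$ for a small $\delta>0$. The latter work needs exponential moments and stochastic monotonicity, which is derived from log-concavity, and its limit is not the Airy line ensemble. Without wall and tilt, Airy limits are known for integrable walks~\cite{DNV}; see also~\cite{HXX} for a dynamical approach to edge universality. For general steps, Baik and Suidan~\cite{BS} allowed a very slowly growing number of bridges. Denisov, FitzGerald and Wachtel~\cite{DFW} allowed $T^a$ continuous-time walks at time $T$, for $a<3/50$, assuming exponential moments and a likelihood ratio condition implied by log-concavity.

\smallskip
In this paper we establish the joint limit for the model of~\cite{IVW}. In the basic case of walks of length $2N$ with $\lambda=1/N$ and three moments, Theorem~\ref{thm:A} covers every diverging $n\le N^{1/7-\epsilon}$. The same argument weakens the hypotheses of~\cite{IVW} for fixed $n$; this is Theorem~\ref{thm:B}. We do not claim that the exponent $1/7$ is optimal, see Subsection~\ref{sub:weak}.

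The main difficulty is that the weight of $n$ ordered walks over one correlation length is of order $e^{-cn^{5/3}}$, far below the error of a coupling with Brownian motions. We therefore work with quadratic forms, for which the precision required is that of the spectral gap, a power of $n$. The transfer operator is compared with a free-fermion Hamiltonian on the same lattice. The effect of jumps of one walk over another is controlled by translating functions into the Weyl chamber, which for a linear tilt has an explicit cost.

Transfer operators were used for one walk in~\cite{ISV}. Deriving regularity from inward translations is Nirenberg's difference quotient method, in the variational form of Savar\'e~\cite{Sa}; what is needed here is a version with good dependence on the dimension. Section~\ref{sec:comp} follows the classical stability and consistency scheme of numerical analysis, and tightness is obtained by the exponential perturbation method of Davies~\cite{Da}.

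\smallskip
Section~\ref{sec:lim} recalls the limiting objects. The model and the results are in Section~\ref{sec:RW}, where Subsection~\ref{sub:structure} reduces the proofs to four statements. These are proved in Sections~\ref{sec:comp}--\ref{sec:tight} and in the Appendix.

\section{Dyson Ferrari--Spohn diffusions and their edge limit}\label{sec:lim}

\subsection{One particle}
Let $\sigma>0$ and let $q\ge0$ be continuous on $[0,\infty)$, with $q(r)\to\infty$ as $r\to\infty$. The operator $\mathsf L=\frac{\sigma^2}{2}\frac{d^2}{dr^2}-q$ on $\bbL_2(\bbR_+)$, with Dirichlet condition at $0$, has an orthonormal basis of eigenfunctions
\[
\mathsf L\varphi_k=-\sfe_k\varphi_k,\qquad 0<\sfe_1<\sfe_2<\dots\nearrow\infty .
\]

\subsection{$n$ ordered particles}
Let $\An=\{\ur\in\bbR^n:0<r_1<\dots<r_n\}$. Let $\mathsf T_t^+$ be the semigroup of $n$ independent Brownian motions of variance $\sigma^2$, killed at rate $\sum_jq(r_j)$ and upon leaving $\An$. The Slater determinants $\Delta_I(\ur)=\det\{\varphi_i(r_j)\}_{i\in I,\,j\le n}$, where $I\subset\bbN=\{1,2,\dots\}$ and $|I|=n$, form an orthonormal basis of $\bbL_2(\An)$. By the Karlin--McGregor formula~\cite{KM},
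\[
\mathsf T_t^+\Delta_I=e^{-t\sum_{i\in I}\sfe_i}\Delta_I .
\]
The ground state $\Delta=\pm\Delta_{\{1,\dots,n\}}$ is continuous and positive on $\An$. Put $\mathsf D_n=\sfe_1+\dots+\sfe_n$. The Dyson Ferrari--Spohn diffusion $\ux(\cdot)$ is the stationary Markov process with invariant density $\Delta^2$ and semigroup $f\mapsto e^{\mathsf D_nt}\Delta^{-1}\mathsf T_t^+(\Delta f)$; see~\cite[Section~2]{IVW}. We write $\bbE_n^+$ for its expectation.

\subsection{The limit of many particles}
Let $q(r)=r$ and $\varkappa=(2/\sigma^2)^{1/3}$. If $-\omega_k$ are the zeros of the Airy function, then
\begin{equation}\label{eq:airy}
\varphi_k(r)\propto\mathrm{Ai}(\varkappa r-\omega_k),\qquad
\varkappa\sfe_k=\omega_k=\bigl(\tfrac{3\pi}{2}(k-\tfrac14)\bigr)^{2/3}\bigl(1+O(k^{-2})\bigr).
\end{equation}
Let $\mathcal A_1>\mathcal A_2>\dots$ be the stationary Airy line ensemble. The process $\varkappa\ux(\varkappa t)$ is, up to the order of the labels, the one denoted by $\mathcal X^n(2t)$ in~\cite{DS}. The main theorem of that paper therefore reads as follows.

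\begin{theorem}[Dimitrov--Serio]\label{thm:DS}
Let $q(r)=r$ and fix $k$ and $T$. As $n\to\infty$, the process $\bigl(\varkappa x_{n+1-i}(\varkappa t)-(3\pi n/2)^{2/3}\bigr)_{i\le k}$ converges weakly in $\mathsf C([-T,T],\bbR^k)$ to $(\mathcal A_i(t))_{i\le k}$.
\end{theorem}

\section{Area-tilted ordered walks}\label{sec:RW}

\subsection{The underlying walk}
Let $\xi$ have law $p$ on $\bbZ$, and put $\hat p(\theta)=\bfE e^{i\theta\xi}$. We always assume that
\begin{equation}\label{eq:p}
\bfE\xi=0,\qquad \bfE\xi^2=\sigma^2<\infty,\qquad |\hat p(\theta)|<1\ \text{ for }0<|\theta|\le\pi .
\end{equation}
The last condition is aperiodicity. It is implicit in~\cite{IVW}, where the local limit theorem is used in its aperiodic form.

\subsection{The model}
Let $W=\An\cap\bbZ^n$ and $\gap(\ux)=\min_{j\le n}(x_j-x_{j-1})$, with $x_0=0$. Given $\uu,\uv\in W$ and a self-potential $V_\lambda\ge0$, let $\bbP^{\uu,\uv}_{N,+,\lambda}$ be the probability measure on paths $\uX_{-N}=\uu,\uX_{-N+1},\dots,\uX_N=\uv$ in $W$ with weights proportional to
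\[
\prod_{k=-N+1}^N\ \prod_{j=1}^n p(X^j_k-X^j_{k-1})\,e^{-V_\lambda(X_k^j)} .
\]
Our proofs show that the total weight is positive, for large $N$, in all cases considered below.

\subsection{Assumptions on the self-potential}
We assume that there are a scale $H_\lambda\to\infty$, a function $q$ as in Section~\ref{sec:lim} and a function $q_0$ with $q_0(r)\to\infty$ as $r\to\infty$, such that
\begin{equation}\label{eq:V}
\lim_{\lambda\downarrow0}H_\lambda^2V_\lambda(rH_\lambda)=q(r)\ \text{ locally uniformly},\qquad
H_\lambda^2V_\lambda(rH_\lambda)\ge q_0(r),
\end{equation}
for $r\in[0,\infty)$. For the linear tilt $V_\lambda(x)=\lambda x$ we take $H_\lambda=\lambda^{-1/3}$, so that $q(r)=r$.

\subsection{The results}
The parameters $\lambda,n,\uu,\uv$ depend on $N$, and all limits are taken as $N\to\infty$. Write $H=H_\lambda$, $h=1/H$ and $a_N=N/H^2$. Define $\ux^\lambda(t)=h\uX_{tH^2}$ for $t\in h^2\bbZ$, and interpolate linearly. The constant $C_*$ below is arbitrary. Since the sequences of boundary conditions are arbitrary too, the conclusions are uniform in them.

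\begin{bigthm}\label{thm:A}
Let $V_\lambda(x)=\lambda x$ and assume that $\bfE|\xi|^{2+\gamma}<\infty$ for some $\gamma\in(0,1)$. Suppose that
\begin{equation}\label{eq:range}
n\to\infty,\qquad n\lambda^{\gamma/(6+\gamma)}\to0,\qquad \frac{a_N}{n^{7/3}\log H}\to\infty,
\end{equation}
and that $u_n,v_n\le C_*n^{2/3}H$.

\noindent\textbf{(a)} For any fixed $t_1<\dots<t_m$, uniformly in $F_1,\dots,F_m:\bbZ^n\to[-1,1]$,
\begin{equation}\label{eq:fdd}
\bbE^{\uu,\uv}_{N,+,\lambda}\prod_{i=1}^mF_i\bigl(\uX_{\lfloor t_iH^2\rfloor}\bigr)-\bbE_n^+\prod_{i=1}^mF_i\bigl(\lceil H\ux(t_i)\rceil\bigr)\longrightarrow0 .
\end{equation}

\noindent\textbf{(b)} For any fixed $k$ and $T$, under $\bbP^{\uu,\uv}_{N,+,\lambda}$ the process
\[
\bigl(\varkappa\,x^\lambda_{n+1-i}(\varkappa t)-(3\pi n/2)^{2/3}\bigr)_{i\le k}
\]
converges weakly in $\mathsf C([-T,T],\bbR^k)$ to $(\mathcal A_i(t))_{i\le k}$.
\end{bigthm}

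For $m=1$, part (a) says that the joint law of all $n$ walks is close in total variation to the discretized density $\Delta^2$. The quantity $n^{2/3}H$ is the order of the typical height of the top walk. If $\lambda\asymp1/N$, the third condition in~\eqref{eq:range} follows from the second.

\begin{bigthm}\label{thm:B}
Let $n$ be fixed and assume~\eqref{eq:p} and~\eqref{eq:V}. Suppose that $\lambda\to0$, $a_N\to\infty$ and $u_n,v_n\le C_*H$, and that at least one of the following holds:
\begin{enumerate}
\item[(i)] $a_N/\log H\to\infty$;
\item[(ii)] $\bfE|\xi|^\alpha<\infty$ for some $\alpha>n^2$;
\item[(iii)] $\gap(\uu),\gap(\uv)\ge H/C_*$.
\end{enumerate}
Then~\eqref{eq:fdd} holds and, for every $T$, $\ux^\lambda$ converges weakly in $\mathsf C([-T,T],\bbR^n)$ to the Dyson Ferrari--Spohn diffusion.
\end{bigthm}

Case (ii) contains the main theorem of~\cite{IVW}. It also removes the assumption $\int e^{-\kappa q_0}<\infty$, $\kappa>0$, which was expected there to be superfluous.

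\subsection{Weak ordering}\label{sub:weak}
Adding $j$ to the $j$-th walk turns the constraint $0\le X^1\le\dots\le X^n$ into the strict one. For the linear tilt it multiplies all weights by the same constant. Since~\eqref{eq:range} implies $n=o(H)$, Theorem~\ref{thm:A}(b) also holds for weakly ordered walks. The same shift shows that (b) cannot hold for both models unless $n=o(\lambda^{-1/3})$. We leave the range of exponents between $1/7$ and $1/3$ open.

\subsection{Notation}
We refer to the settings of Theorems~\ref{thm:A} and~\ref{thm:B} as the \emph{growing case} and the \emph{fixed case}. Constants $c,C>0$ never depend on $N$, so in the growing case they do not depend on $n$. All estimates are for $N$ large.

We regard $\ell_2(W)$ as a subspace of $\ell_2(\bbZ^n)$, extending functions by zero. Functions are real-valued. Put $\tau_{\uz}f=f(\cdot-\uz)$, let $\tau_j$ be the unit translation in the $j$-th coordinate, and let $\nabla_j=1-\tau_j$. For a function $G$ on $[-\pi,\pi]^n$, write
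\[
G[f]=(2\pi)^{-n}\int G(\theta)|\hat f(\theta)|^2\,d\theta,\qquad \hat f(\theta)=\sum_{\ux}f(\ux)e^{-i\theta\cdot\ux}.
\]
The Euclidean norm of $\theta$ is $|\theta|$. Finally, $\iota f(\ur)=h^{-n/2}f(\lceil\ur/h\rceil)$ defines an isometry of $\ell_2(\bbZ^n)$ into $\bbL_2(\bbR^n)$, which maps $\ell_2(W)$ into $\bbL_2(\An)$. We use the same letter in dimension one.

\subsection{Structure of the proof}\label{sub:structure}
The two theorems are proved together.

\step{1} (Free fermions on the lattice.)
Let $\sfh$ act on $\ell_2(\bbN)$ by
\[
\sfh f(x)=\tfrac{\sigma^2}{2}\bigl(2f(x)-f(x+1)-f(x-1)\bigr)+V_\lambda(x)f(x),\qquad f(0)=0 .
\]
It has simple eigenvalues $0<\varepsilon_1<\varepsilon_2<\dots$ and an orthonormal eigenbasis $\chi_k$. Let $K=\frac{\sigma^2}{2}\sum_j\nabla_j^*\nabla_j$. Its symbol is
\[
K(\theta)=\sum_j\sfk(\theta_j)\asymp|\theta|^2,\qquad \sfk(\theta)=\sigma^2(1-\cos\theta).
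\]
Put $V(\ux)=\sum_jV_\lambda(x_j)$, $E_n=\varepsilon_1+\dots+\varepsilon_n$ and $\tilde V=V-E_n$. On $\ell_2(W)$ consider the operator and the form
\[
B=\1_WK\1_W+\tilde V,\qquad b(w)=K[w]+\la\tilde Vw,w\ra ,
\]
with form domain $\calQ=\{w\in\ell_2(W):\la Vw,w\ra<\infty\}$.

A lattice neighbour of $W$ which is not in $W$ has two equal coordinates or a zero coordinate, so $\det\{\chi_i(x_j)\}_{i\in I,\,j\le n}$ vanishes there. Hence the restrictions $\Psi_I$ of these determinants to $W$ form an orthonormal eigenbasis of $B$, with eigenvalues $\sum_{i\in I}\varepsilon_i-E_n$. Thus $B\ge0$, its ground state $\psi=\pm\Psi_{\{1,\dots,n\}}\ge0$ is simple, and its spectral gap is $g=\varepsilon_{n+1}-\varepsilon_n$.

\begin{proposition}\label{prop:ff}
We have $\varepsilon_n\asymp h^2n^{2/3}$, $E_n\asymp h^2n^{5/3}$ and $g\asymp h^2n^{-1/3}$. Moreover, $\|\iota\psi-\Delta\|\to0$ and, if $kh^2\to t\in(0,\infty)$, then $\|\iota e^{-kB}\iota^*-e^{\mathsf D_nt}\mathsf T_t^+\|\to0$.
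\end{proposition}

Let $\ell=Hn^{-1/3}$, the typical distance between neighbouring walks. In the growing case $\lambda=1/(n\ell^3)$, and the second condition in~\eqref{eq:range} says that
\[
\eta:=n^2\ell^{-\gamma}\to0 .
\]
In particular $hn^{7/3}=n^2/\ell\to0$. Proposition~\ref{prop:ff} gives $\varepsilon_n\asymp\ell^{-2}$, $E_n\asymp n\ell^{-2}$ and $g\asymp1/(n\ell^2)$, whence
\begin{equation}\label{eq:small}
\lambda n^2+n\ell^{-2-\gamma}+E_n^2\le C\eta g,\qquad n^3E_n\le C\eta^2 .
\end{equation}
In both cases $E_n\to0$.

\step{2} (Comparison of the transfer operator with free fermions.)
Let $P(\ux,\uy)=\prod_jp(y_j-x_j)$, and define
\[
D=\1_We^{-\tilde V/2},\qquad U=DPD .
\]
Then $\bbP^{\uu,\uv}_{N,+,\lambda}$ is proportional to $\prod_kU(\uX_{k-1},\uX_k)$. The adjoint $U^*$ corresponds to the steps $-\xi$, so whatever we prove for $U$ also holds for $U^*$.

\begin{theorem}\label{thm:comp}
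Let $\mu=g$ or $\mu=h^2$. Then $\|U\|\le1+C\mu$ and, if $k\mu\to t\in(0,\infty)$, then $\|U^k-e^{-kB}\|\to0$.
\end{theorem}

\step{3} (The stationary chain.)
Take $\mu=g$ and $k=\lceil3/g\rceil$. The spectrum of $e^{-kB}$ consists of the simple eigenvalue $1$ and a subset of $[0,e^{-3}]$. By Theorem~\ref{thm:comp}, outside the discs $|z-1|<1/2$ and $|z|<1/4$ the resolvent of $U^k$ exists and is uniformly close to that of $e^{-kB}$. Integrating over the two circles gives
\[
\|U^{jk}-\zeta_0^j\Gamma\|\le C4^{-j},\qquad j\ge0,
\]
where $\zeta_0\to1$ is real and $\Gamma$ is a rank one projection with $\|\Gamma-\psi\otimes\psi\|\to0$.

The operator $\Gamma=\lim_j\zeta_0^{-j}U^{jk}$ has non-negative entries and commutes with $U$. Hence $\Gamma f=\la\Phi^*,f\ra\Phi$, where $\Phi,\Phi^*\ge0$, $\la\Phi^*,\Phi\ra=1$, $U\Phi=\zeta\Phi$, $U^*\Phi^*=\zeta\Phi^*$ and $\zeta=\zeta_0^{1/k}$. With $\hat U=U/\zeta$ and $\|\Phi\|=1$ we obtain
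\begin{equation}\label{eq:perron}
\|\Phi-\psi\|+\|\Phi^*-\psi\|\to0,\qquad \log\zeta=o(g),\qquad \|\hat U^j-\Gamma\|\le Ce^{-cgj}\quad(j\ge0).
\end{equation}
Let $\bbQ$ be the law of the stationary Markov chain which gives probability
\[
\Phi^*(\ux_0)\hat U(\ux_0,\ux_1)\cdots\hat U(\ux_{j-1},\ux_j)\Phi(\ux_j)
\]
to the string of consecutive values $\ux_0,\dots,\ux_j$.

\step{4} (Mixing.)
Fix $T$ and put $N_T=\lceil TH^2\rceil$.

\begin{proposition}\label{prop:mix}
The numbers $\Phi(\uu)$ and $\Phi^*(\uv)$ are positive, and the functions
\[
f_-=(\hat U^*)^{N-N_T}\delta_{\uu}/\Phi(\uu),\qquad f_+=\hat U^{N-N_T}\delta_{\uv}/\Phi^*(\uv)
\]
satisfy $\|f_--\Phi^*\|+\|f_+-\Phi\|\to0$.
\end{proposition}

Up to normalization, the law of the path on $[-N_T,N_T]$ under $\bbP^{\uu,\uv}_{N,+,\lambda}$ is obtained from that under $\bbQ$ by replacing $\Phi^*,\Phi$ with $f_-,f_+$. Since $\hat U$ has non-negative entries, this replacement changes the measure in total variation by at most
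\[
\la|f_--\Phi^*|,\hat U^{2N_T}f_+\ra+\la\Phi^*,\hat U^{2N_T}|f_+-\Phi|\ra\to0 .
\]
As $T$ is arbitrary, it suffices to prove both theorems for $\bbQ$.

\step{5} (Finite-dimensional distributions.)
With $k_i=\lfloor t_iH^2\rfloor$, the $\bbQ$-expectation of $\prod_iF_i(\uX_{k_i})$ is
\[
\la\Phi^*,F_1\hat U^{k_2-k_1}F_2\cdots\hat U^{k_m-k_{m-1}}F_m\Phi\ra .
\]
By~\eqref{eq:perron} and Theorem~\ref{thm:comp} with $\mu=h^2$, we may replace $\Phi,\Phi^*$ by $\psi$ and $\hat U$ by $e^{-B}$. Next, $\iota(F_if)=F_i(\lceil H\,\cdot\,\rceil)\,\iota f$, so Proposition~\ref{prop:ff} turns the result into the second term of~\eqref{eq:fdd}. All errors are $o(1)$ uniformly in the $F_i$. This proves~\eqref{eq:fdd}.

\step{6} (Tightness.)

\begin{proposition}\label{prop:tight}
For any $T$ and any sequence $j=j_N\le n$, the laws of $x_j^\lambda(\cdot)-x_j^\lambda(0)$ under $\bbQ$ are tight in $\mathsf C([-T,T],\bbR)$.
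\end{proposition}

\step{7} (Conclusion.)
Theorem~\ref{thm:B} follows from~\eqref{eq:fdd} and Proposition~\ref{prop:tight}. For Theorem~\ref{thm:A}(b), apply~\eqref{eq:fdd} to bounded continuous functions of the $k$ top coordinates, rescaled and recentred. Theorem~\ref{thm:DS} identifies the limits of the finite-dimensional distributions, and Proposition~\ref{prop:tight} gives tightness.\qed

\subsection{Organization of the remaining sections}
Theorem~\ref{thm:comp} is deduced in Section~\ref{sec:comp} from three estimates on quadratic forms, \eqref{I1}--\eqref{I3}. These are the core of the paper and are proved in Section~\ref{sec:inputs}. Propositions~\ref{prop:mix} and~\ref{prop:tight} are proved in Sections~\ref{sec:mix} and~\ref{sec:tight}. Proposition~\ref{prop:ff} rests only on one-particle estimates and is proved in the Appendix.

\section{Proof of Theorem~\ref{thm:comp}}\label{sec:comp}

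\subsection{Estimates on symbols}
Put $\sfm(\theta)=c_0\theta^2$ in the fixed case, and
\[
\sfm(\theta)=\max\bigl\{c_0\theta^2,\ \tfrac{\sigma^2}{2}\theta^2-C_0|\theta|^{2+\gamma}\bigr\}
\]
in the growing case. The second claim below is needed only for tightness.

\begin{lemma}\label{lem:symbol}
For $c_0$ small and $C_0$ large, $|\hat p|\le e^{-\sfm}$ on $[-\pi,\pi]$. In the growing case, with $L=H^{2/(2+\gamma)}$ and real $|s|\le1/L$, also
\[
\bigl|\bfE[e^{(s+i\theta)\xi};|\xi|\le L]\bigr|\le e^{C(s^2+h^2)-\sfm(\theta)} .
\]
\end{lemma}

\begin{proof}
Consider the second claim and put $z=s+i\theta$. We use $|e^y-1-y-y^2/2|\le C|y|^{2+\gamma}$ for $|\operatorname{Re}y|\le1$, and $|1+y+y^2/2|\le C(1+|y|^{2+\gamma})$ for all $y$. Since $\bfP(|\xi|>L)\le Ch^2$, the expectation equals $1+\sigma^2z^2/2+O(h^2+|z|^{2+\gamma})$. As $\log|1+y|\le\operatorname{Re}y+|y|^2/2$, the logarithm of its modulus is at most
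\[
C(s^2+h^2)-\tfrac{\sigma^2}{2}\theta^2+C_0|\theta|^{2+\gamma}.
\]
This handles the second entry of the maximum, and also the first for small $|\theta|$. For the remaining $\theta$, use aperiodicity and the uniform convergence of the expectation to $\hat p(\theta)$.

The first claim is the same computation with $s=0$ and no truncation. In the fixed case it needs only $\hat p(\theta)=1-\sigma^2\theta^2/2+o(\theta^2)$ and aperiodicity.
\end{proof}

The symbol $\hat P(\theta)=\prod_j\hat p(\theta_j)$ of $P$ thus satisfies
\begin{equation}\label{eq:M}
|\hat P|\le M:=e^{-\sum_j\sfm(\theta_j)},\qquad 1-M\ge c_1(|\theta|^2\wedge1).
\end{equation}
Let $\varrho(\theta)=|\theta|^\gamma$ in the growing case and $\varrho(\theta)=\bfE[\xi^2(1\wedge|\theta\xi|)]$ in the fixed case. Define
\[
R(\theta)=\sum_j\theta_j^2\varrho(\theta_j)+|\theta|^4,\qquad \bar R=R\wedge1 .
\]
We have $|1-\hat p-\sfk|\le C(\theta^2\varrho+\theta^4)$ and $|1-\hat P-\sum_j(1-\hat p(\theta_j))|\le(\sum_j|1-\hat p(\theta_j)|)^2$. So $|\hat P-1+K|\le CR$. Also $|\hat P-1|+K\le C|\theta|^2\le C\sqrt R$. Therefore
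\begin{equation}\label{eq:R}
|\hat P-1+K|\le C\sqrt{R\bar R},\qquad |\hat P-1|^2\le C\bar R,\qquad K^2\le CR .
\end{equation}

\subsection{Three inputs}
For $w\in\calQ$ put
\[
a(w)=(1-M)[w]+\la\tilde Vw,w\ra,\qquad a_+(w)=a(w)+C_1\mu\|w\|^2 .
\]
Let $\Pi_\Lambda$ be the spectral projection of $B$ on $[0,\Lambda\mu]$. We show in Section~\ref{sec:inputs} that there are constants $c,C,C_1$ such that, for every fixed $\Lambda\ge1$ and uniformly in $w\in\calQ$,
\begin{gather}
\sup\{R[u]:u=\Pi_\Lambda u,\ \|u\|=1\}=o(\mu),\tag{\textbf{I.1}}\label{I1}\\
a_+(w)\ge\mu\|w\|^2+c\bar R[w],\tag{\textbf{I.2}}\label{I2}\\
\|(1-\Pi_\Lambda)w\|^2\le\bigl(C/\Lambda+o(1)\bigr)\,a_+(w)/\mu .\tag{\textbf{I.3}}\label{I3}
\end{gather}

\subsection{Stability}
Let $\Theta(y)=1-(1+y)e^{-y}$, so that $\Theta(y)\asymp y^2\wedge1$ for $y\ge-1$. Note that $\tilde V\ge-1$. For $f\in\ell_2(W)$ we have $Df\in\calQ$, and we define
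\[
\calE(f)=a_+(Df)+\la\Theta(\tilde V)f,f\ra .
\]
By~\eqref{I2},
\begin{equation}\label{eq:Econtrols}
\mu\|f\|^2+\|(1-D)f\|^2+\la\Theta(\tilde V)f,f\ra+\bar R[Df]\le C\calE(f).
\end{equation}
By the definitions,
\begin{equation}\label{eq:MD}
M[Df]=\|f\|^2+C_1\mu\|Df\|^2-\calE(f)\le(1+C\mu)\|f\|^2-\calE(f).
\end{equation}
By~\eqref{eq:M}, $2|\la Uf,f'\ra|\le M[Df]+M[Df']$. Hence $\|U\|\le1+C\mu$. Moreover, if $f'=Uf+\rho$, then taking the scalar product with $2f'$ gives
\begin{equation}\label{eq:energy}
(1-C\mu)\|f'\|^2+\calE(f')\le(1+C\mu)\|f\|^2+2\la\rho,f'\ra .
\end{equation}

\subsection{Consistency}
Fix $\Lambda$. We claim that, uniformly in $u=\Pi_\Lambda u$ with $\|u\|\le1$ and in $f\in\ell_2(W)$,
\begin{equation}\label{eq:consist}
|\la(U-e^{-B})u,f\ra|\le o(\sqrt\mu)\,\calE(f)^{1/2}.
\end{equation}
Since $\tilde Vu=Bu-\1_WKu$, \eqref{eq:R} and~\eqref{I1} give $\|\tilde Vu\|=o(\sqrt\mu)$. The same identity yields
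\begin{align*}
\la(U-1+B)u,f\ra={}&\la(D^2+D\tilde V-1)u,f\ra+\la Bu,(1-D)f\ra\\
&+\la(P-1+K)u,Df\ra+\la(D-1)u,(P^*-1)Df\ra .
\end{align*}
On $W$ we have $|D^2+D\tilde V-1|\le C|\tilde V|\Theta(\tilde V)^{1/2}$ and $|D-1|\le C|\tilde V|$. By~\eqref{eq:R} and~\eqref{eq:Econtrols}, the four terms are bounded by $C\calE(f)^{1/2}$ times, respectively,
\[
\|\tilde Vu\|,\qquad \Lambda\mu,\qquad R[u]^{1/2},\qquad \|\tilde Vu\| .
\]
Each of these is $o(\sqrt\mu)$. Finally, $\|(e^{-B}-1+B)u\|\le\Lambda^2\mu^2$ and $\|f\|^2\le C\calE(f)/\mu$. This proves~\eqref{eq:consist}.

\subsection{Conclusion of the proof}
For $u$ as above put $f_j=(U^j-e^{-jB})u$. Then $f_0=0$ and $f_{j+1}=Uf_j+(U-e^{-B})e^{-jB}u$. By~\eqref{eq:energy} and~\eqref{eq:consist},
\[
(1-C\mu)\|f_{j+1}\|^2\le(1+C\mu)\|f_j\|^2+o(\mu).
\]
Since $k\mu$ is bounded, it follows that
\begin{equation}\label{eq:low}
\max_{j\le k}\|(U^j-e^{-jB})\Pi_\Lambda\|\to0 .
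\end{equation}
The same holds for $U^*$, so $\|\Pi_\Lambda(U^k-e^{-kB})\|\to0$.

Now let $\|f\|=1$. Summing~\eqref{eq:energy} with $\rho=0$ gives $\sum_{j=1}^k\calE(U^jf)\le C$. So $f'=U^jf$ satisfies $\calE(f')\le C\mu$ for some $j\le k$, where $C$ depends on $t$ but not on $\Lambda$. By~\eqref{eq:Econtrols}, $\|f'-Df'\|\to0$. Applying~\eqref{I3} to $Df'$, we get $\|(1-\Pi_\Lambda)f'\|\le C\Lambda^{-1/2}+o(1)$. By~\eqref{eq:low}, $\|(1-\Pi_\Lambda)U^{k-j}\Pi_\Lambda f'\|\to0$. Hence $\|(1-\Pi_\Lambda)U^k\|\le C\Lambda^{-1/2}+o(1)$, and altogether
\[
\limsup\|U^k-e^{-kB}\|\le C\Lambda^{-1/2}+e^{-\Lambda t}.
\]
It remains to let $\Lambda\to\infty$.\qed

\section{Proof of \eqref{I1}--\eqref{I3}}\label{sec:inputs}

Subsections~\ref{sub:transl}--\ref{sub:I2} concern the growing case. Note that $cg\le\mu\le CE_n$.

\subsection{Translations into the chamber}\label{sub:transl}
Call $\uz\in\bbZ^n$ \emph{admissible} if $0\le z_1\le\dots\le z_n$. Then $W+\uz\subset W$. Since $K[\,\cdot\,]$ is translation invariant and $V$ is linear,
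\begin{equation}\label{eq:transl}
b(\tau_{\uz}w)=b(w)+\lambda\Bigl(\sum_jz_j\Bigr)\|w\|^2,\qquad w\in\calQ .
\end{equation}
Next, let $I\subset\{1,\dots,n\}$ and freeze the coordinates in $I$. As a function of the other coordinates, $w$ is supported in the chamber of dimension $n-|I|$. The kinetic and potential energy of those coordinates is therefore at least $E_{n-|I|}\|w\|^2\ge(E_n-|I|\varepsilon_n)\|w\|^2$. Thus
\begin{equation}\label{eq:freeze}
b(w)\ge\sum_{j\in I}\Bigl(\bigl(\sfk(\theta_j)-\varepsilon_n\bigr)[w]+\lambda\la x_jw,w\ra\Bigr).
\end{equation}

For $\delta\in(0,1/2)$ put $R_\delta(\theta)=\sum_j|\theta_j|^{2+\gamma}\1_{\{|\theta_j|\le\delta\}}$.

\begin{lemma}\label{lem:key}
There is a constant $C$, independent of $\delta$, such that
\[
R_\delta[w]\le C\delta^\gamma b(w)+C\eta g\|w\|^2,\qquad w\in\calQ .
\]
\end{lemma}

\begin{proof}
Fix $k\in\bbN$. For each $I'\subset\{1,\dots,n\}$, the vector $\uz(I')$ with coordinates $k(j-1+\1_{\{j\in I'\}})$ is admissible. Consider the Walsh transform
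\[
w_I=2^{-n}\sum_{I'}(-1)^{|I\cap I'|}\tau_{\uz(I')}w\in\calQ .
\]
By orthogonality of the Walsh characters and~\eqref{eq:transl},
\[
\sum_Ib(w_I)=2^{-n}\sum_{I'}b(\tau_{\uz(I')}w)\le b(w)+\lambda kn^2\|w\|^2 .
\]
On the other hand,
\[
|\hat w_I|^2=|\hat w|^2\prod_{j\in I}\sin^2(k\theta_j/2)\prod_{j\notin I}\cos^2(k\theta_j/2),
\]
so $\sum_{I\ni j}|\hat w_I|^2=\sin^2(k\theta_j/2)|\hat w|^2$. Apply~\eqref{eq:freeze} to $w_I$ with the set $I$, drop the potential term, and sum over $I$. This gives
\begin{equation}\label{eq:walsh}
\sum_j\bigl((\sfk(\theta_j)-\varepsilon_n)\sin^2(k\theta_j/2)\bigr)[w]\le b(w)+\lambda kn^2\|w\|^2 .
\end{equation}

Multiply~\eqref{eq:walsh} by $k^{-1-\gamma}$ and sum over $1/\delta\le k\le2\ell$. The right-hand side becomes at most $C\delta^\gamma b(w)+Cn\ell^{-2-\gamma}\|w\|^2$. On the left there appears the function
\[
\Sigma(\theta)=\sum_{1/\delta\le k\le2\ell}k^{-1-\gamma}\sin^2(k\theta/2)\le C|\theta|^\gamma .
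\]
If $1/\ell\le|\theta|\le\delta$, the terms with $1\le k|\theta|\le2$ show that $\Sigma(\theta)\ge c|\theta|^\gamma$. Since $\varepsilon_n\le C\ell^{-2}$, there is $C'\ge1$ such that $\sfk(\theta)-\varepsilon_n\ge c\theta^2$ for $C'/\ell\le|\theta|\le\pi$. Consequently, on all of $[-\pi,\pi]$,
\[
(\sfk(\theta)-\varepsilon_n)\Sigma(\theta)\ge c|\theta|^{2+\gamma}\1_{\{|\theta|\le\delta\}}-C\ell^{-2-\gamma}.
\]
The lemma now follows from~\eqref{eq:small}.
\end{proof}

\subsection{Proof of \eqref{I1}}
Let $u=\Pi_\Lambda u$ and $\|u\|=1$. In this subsection constants may depend on $\Lambda$. We have $\sum_j\|\nabla_ju\|^2\le CK[u]\le CE_n$.

Put $u^{(j)}=\tau_j\tau_{j+1}\cdots\tau_nu$ and $u^{(n+1)}=u$. These are admissible translates of $u$, and $\|u^{(j)}-u\|\le\sum_i\|\nabla_iu\|\le C\sqrt{nE_n}$. By~\eqref{eq:transl},
\[
b(u^{(j)}-u)=b(u^{(j)})-b(u)-2\la Bu,u^{(j)}-u\ra\le\lambda n+C\mu\sqrt{nE_n}.
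\]
The function $u^{(j+1)}-u^{(j)}\in\calQ$ is a translate of $\nabla_ju$. As $V\ge0$,
\[
K[\nabla_ju]\le b(u^{(j+1)}-u^{(j)})+E_n\|\nabla_ju\|^2 .
\]
Summing over $j$, and using the triangle inequality for $\sqrt b$ and then~\eqref{eq:small}, we get
\[
K^2[u]=\tfrac{\sigma^2}{2}\sum_jK[\nabla_ju]\le C\bigl(\lambda n^2+\mu\sqrt{n^3E_n}+E_n^2\bigr)\le C\eta\mu .
\]
Since $R\le R_\delta+C\delta^{-2}K^2$, Lemma~\ref{lem:key} gives $R[u]\le C(\delta^\gamma+\delta^{-2}\eta)\mu$. Let $N\to\infty$ and then $\delta\downarrow0$.\qed

\subsection{Proof of \eqref{I2} and \eqref{I3}}\label{sub:I2}
We compare $a(w)$ with the value of $b$ on a smoothed version of $w$. For a constant $J\in\bbN$ to be chosen, let
\[
S=\Bigl(\prod_{j=1}^n\tau_j^{\,j-1}\,\frac{1+\tau_j}{2}\Bigr)^J,\qquad
\sfs(\theta)=|\hat S(\theta)|^2=\prod_j\cos^{2J}(\theta_j/2)\le e^{-J|\theta|^2/4}.
\]
The operator $S$ is an average of admissible translations with coordinates at most $Jn$. So $Sw\in\calQ$ and, by Jensen's inequality, $\la VSw,Sw\ra\le\la Vw,w\ra+J\lambda n^2\|w\|^2$. Hence
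\[
a(w)\ge b(Sw)+\bigl(1-M-K\sfs-E_n(1-\sfs)\bigr)[w]-J\lambda n^2\|w\|^2 .
\]
Bound one half of $b(Sw)$ from below by Lemma~\ref{lem:key}. We obtain
\begin{equation}\label{eq:G}
a(w)\ge\tfrac12b(Sw)+G[w]-C_{J,\delta}\,\eta g\|w\|^2,
\end{equation}
where, with $c_2>0$ independent of $J$ and $\delta$,
\[
G=1-M-K\sfs-E_n(1-\sfs)+c_2\delta^{-\gamma}\sfs R_\delta .
\]
We take $\delta^2=A/J$, and choose first $A$ and then $J$ so large that
\begin{equation}\label{eq:Gbound}
G\ge c\bar R-CE_n^2 .
\end{equation}

Suppose that $|\theta|\ge\delta$. Then
\[
K\sfs\le\tfrac{\sigma^2}{2}|\theta|^2e^{-A/8}e^{-|\theta|^2/8}\le\tfrac{c_1}{3}(|\theta|^2\wedge1)
\]
if $A$ is large, whatever $J$ is. This fixes $A$. For any fixed $J$ we eventually have $E_n\le c_1\delta^2/3$. By~\eqref{eq:M}, $G\ge\frac{c_1}{3}(|\theta|^2\wedge1)\ge c\bar R$.

Suppose that $|\theta|\le\delta<1/2$. Then $R=R_\delta+|\theta|^4$. With constants which may depend on $A$ but not on $J$, we have
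\[
\sfs\ge e^{-A},\qquad cJ|\theta|^2\le1-\sfs\le J|\theta|^2,\qquad 1-M\ge K-CR .
\]
The last bound follows from $1-e^{-y}\ge y-y^2/2$ and $K-C_0R_\delta\le\sum_j\sfm(\theta_j)\le C|\theta|^2$. Therefore
\begin{align*}
G&\ge(K-E_n)(1-\sfs)+c\delta^{-\gamma}R_\delta-CR\\
&\ge cJ|\theta|^4-JE_n|\theta|^2+c\delta^{-\gamma}R_\delta-CR\\
&\ge\tfrac c2J|\theta|^4+c\delta^{-\gamma}R_\delta-CR-CJE_n^2 .
\end{align*}
For $J$ large, and hence $\delta$ small, this is at least $R-CJE_n^2$. This fixes $J$ and proves~\eqref{eq:Gbound}.

By~\eqref{eq:small}, \eqref{eq:G} and~\eqref{eq:Gbound}, with $C_1=2$,
\[
a_+(w)\ge\mu\|w\|^2+c\bar R[w]+\tfrac12b(Sw).
\]
This contains~\eqref{I2}. It also gives $\|(1-\Pi_\Lambda)Sw\|^2\le2a_+(w)/(\Lambda\mu)$. The translations which make up $S$ have Euclidean length at most $Jn^{3/2}$, so
\[
|1-\hat S|^2\le4\wedge(J^2n^3|\theta|^2)\le Cn^3(1-M).
\]
Since $(1-M)[w]\le a_+(w)+E_n\|w\|^2\le CE_na_+(w)/\mu$, \eqref{eq:small} yields $\|w-Sw\|^2\le C\eta^2a_+(w)/\mu$. This proves~\eqref{I3}.\qed

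\subsection{The fixed case}
Here $\mu\asymp E_n\asymp h^2$, $1-M\ge cK$ and $R\le CK$. For $C_1$ large,
\[
a_+(w)\ge\mu\|w\|^2+c\bigl(K[w]+\la Vw,w\ra\bigr),
\]
which implies~\eqref{I2} and~\eqref{I3}.

By Lemma~\ref{lem:one}(a), the range of $\Pi_\Lambda$ is spanned by functions $\Psi_I$ with $I$ in a fixed finite family. Let $\tilde\Psi_I$ be the corresponding determinant on all of $\bbZ^n$, with $\chi_i=0$ off $\bbN$. It vanishes on the outer boundary of $W$. So $\nabla_j\Psi_I$ equals $\nabla_j\tilde\Psi_I$ on the union of $W$ and its $j$-th unit translate, and vanishes elsewhere. By Lemma~\ref{lem:one}(a), $h^{-1}\iota\nabla_j\tilde\Psi_I$ converges in $\bbL_2(\bbR^n)$, and hence so does $h^{-1}\iota\nabla_j\Psi_I$. Continuity of translations in $\bbL_2$ gives $\|\nabla_j^*\nabla_j\Psi_I\|=o(h)$.

Thus $K^2[u]=o(h^2)$ and $K[u]=O(h^2)$ for $u$ as in~\eqref{I1}. Since $R\le C\varrho(\delta)K+C\delta^{-2}K^2$ and $\varrho(0+)=0$, \eqref{I1} follows.\qed

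\section{Proof of Proposition~\ref{prop:mix}}\label{sec:mix}

By time reversal it suffices to consider $f_-$. If $\Phi(\uu)>0$ then, by~\eqref{eq:perron}, for $0\le t\le N-N_T$,
\begin{equation}\label{eq:entrance}
\|f_--\Phi^*\|\le Ce^{-cg(N-N_T-t)}\,\frac{\|(\hat U^*)^t\delta_{\uu}\|}{\Phi(\uu)} .
\end{equation}
Recall that $gN\asymp a_Nn^{-1/3}$. In the growing case, and in case (i) of Theorem~\ref{thm:B}, the proposition follows from~\eqref{eq:entrance} with $t=0$ and Lemma~\ref{lem:rough}. In cases (ii) and (iii) it follows from Lemma~\ref{lem:fine}.

\begin{lemma}\label{lem:rough}
In all cases, $\Phi(\uu)\ge\exp(-Cn^2\log H)$.
\end{lemma}

\begin{lemma}\label{lem:fine}
In cases (ii) and (iii) of Theorem~\ref{thm:B}, $\|(\hat U^*)^t\delta_{\uu}\|\le C\Phi(\uu)$, where $t$ is the power of $2$ in $[H^2,2H^2)$.
\end{lemma}

Below, $\bfP_{\ux}$ is the law of $n$ independent untilted walks started at $\ux$, and $\nu$ is their exit time from $W$.

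\subsection{Separating the walks}\label{sub:spread}
Fix $y_+>0>y_-$ in the support of $p$, and a constant $d\in\bbN$. Start anywhere in $W$ and let all walks make $(1+|y_-|)nd$ steps $y_+$. Then let the $j$-th walk make $jd$ steps $y_+$, followed by $(n-j)d$ steps $y_-$. This path stays in $W$ and ends with $\gap\ge d$. Its duration and displacements are $O(n)$, and its probability is at least $e^{-Cn^2}$.

\subsection{Proof of Lemma~\ref{lem:rough}}
For $C$ large, at least half of the mass of $\psi^2$ lies in $\{x_n\le Cn\ell\}$. In the fixed case this follows from Proposition~\ref{prop:ff}. In the growing case, \eqref{eq:freeze} with $I=\{n\}$ gives $\la x_n\psi,\psi\ra\le\varepsilon_n/\lambda\le Cn\ell$. The set in question has at most $H^{Cn}$ points, and $\|\Phi-\psi\|\to0$. So there is $\uy\in W$ with $y_n\le Cn\ell$ and $\Phi(\uy)\ge H^{-Cn}$.

We claim that for some $k\le Cn\ell^2$,
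\begin{equation}\label{eq:tube}
\bfP_{\uu}\bigl(\nu>k,\ \uX_k=\uy,\ \max_{i\le k}X^n_i\le Cn\ell\bigr)\ge e^{-Cn^2\log H}.
\end{equation}
Along such paths $k\max V\le Cn^2$, by $\lambda n\ell^3=1$ in the growing case and by~\eqref{eq:V} in the fixed case. Also $\zeta\le\|U\|\le e^{E_n}$. The lemma then follows from $\Phi(\uu)\ge\hat U^k(\uu,\uy)\Phi(\uy)$.

To prove~\eqref{eq:tube}, fix a large integer $d_*$. Apply Subsection~\ref{sub:spread} at $\uu$, and to the reversed walks at $\uy$. This reduces the claim to the case $\gap(\uu),\gap(\uy)\ge d_*$.

We construct points $\uz^0=\uu,\dots,\uz^m=\uy$ in $\bbR^n$ and integer scales $d_i\ge d_*$, with $d_m=d_*$, such that
\[
\gap(\uz^i)\ge d_i,\qquad |\uz^{i+1}-\uz^i|_\infty\le d_i,\qquad d_{i+1}\ge d_i/2 .
\]
Start from $\uu$ at scale $d_*$. At scale $d$, make $n$ moves by $\frac dn(1,2,\dots,n)$, which increases all gaps by $d$, and then double the scale. Stop when the scale reaches $\bar d\in(\ell/2,\ell]$. Do the same from $\uy$, and traverse this second sequence backwards. Join the two sequences along a straight segment in $O(n)$ moves at scale $\bar d$, which is allowed since $\gap$ is concave. Then $m\le Cn\log H$, $\sum_id_i^2\le Cn\ell^2$, and all heights are $O(n\ell)$.

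Suppose that $\uX$ is within sup-distance $d_i/16$ of $\uz^i$. Require that, during the next $d_i^2$ steps, the $j$-th walk stay within $d_i/32$ of the linear path from its current position to $z_j^{i+1}$, for every $j$. The total displacement of this linear path is at most $2d_i$. By Donsker's theorem, each walk complies with probability at least $c$, provided that $d_*$ is large. The walks then remain at distance less than $d_i/4$ from the segment $[\uz^i,\uz^{i+1}]$, on which $\gap\ge d_i/2$, so they stay in $W$. They end within $d_{i+1}/16$ of $\uz^{i+1}$. Thus, with probability at least $c^{nm}$, they arrive within $d_*/16$ of $\uy$.

Finally, by aperiodicity there are three paths of a common length and of positive probability, with displacements $-1$, $0$ and $1$. Concatenating $\lceil d_*/16\rceil$ of them for each walk, we reach $\uy$ exactly. This has probability at least $e^{-Cn}$, and the walks stay in $W$ if $d_*$ is large. This proves~\eqref{eq:tube}.\qed

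\subsection{Proof of Lemma~\ref{lem:fine}}
We show that surviving walks are well separated and not too high, uniformly in the starting point. For a fixed starting point, much sharper results are in~\cite{DW}. Fix $\beta>n^2/2$. In case (ii) we may assume that $\alpha\ge2$, and we take $\beta<\alpha/2$.

\step{1} (A lower bound on survival.) For $\ux\in W$ and $s\ge1$,
\begin{equation}\label{eq:survive}
\bfP_{\ux}(\nu>s)\ge c\min\{1,(\gap(\ux)^2/s)^\beta\}.
\end{equation}
Indeed, by the Karlin--McGregor formula, standard Brownian motion killed outside $\An$ has transition density
\[
(2\pi s)^{-n/2}e^{-(|\ux|^2+|\uy|^2)/2s}\det\{2\sinh(x_iy_j/s)\}.
\]
Expand $\sinh$ in its power series and use the Cauchy--Binet formula. All terms are non-negative, and the first is $cs^{-n^2}\det\{x_i^{2j-1}\}\det\{y_i^{2j-1}\}$. So Brownian motions of variance $\sigma^2$ started at $(1,\dots,n)$ survive until time $A^2$, and end with $\gap>A$, with probability at least $cA^{-n^2}$. Fix an integer $A\ge2$ for which this exceeds $A^{-2\beta}$.

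By Donsker's theorem, for all large $d$, walks started at $d(1,\dots,n)$ survive $A^2d^2$ steps and end with $\gap\ge Ad$ with probability at least $A^{-2\beta}$. The same is then true from any $\ux$ with $\gap(\ux)\ge d$. Iteration gives~\eqref{eq:survive}. Bounded initial gaps are handled by Subsection~\ref{sub:spread}.

\step{2} (Doubling.) Put $\pi_s=\bfP_{\uu}(\nu>s)$. By the local limit theorem, the atoms of a sum of $s$ steps are at most $C/\sqrt s$. The Markov property at time $s/2$ gives, for even $s$,
\begin{equation}\label{eq:conc}
\bfP_{\uu}(\nu>s,\ \gap(\uX_s)<\epsilon\sqrt s)\le C\epsilon\,\pi_{s/2}.
\end{equation}
Let $s_*$ maximize $s^\beta\pi_s$ over $s\in\{1,2,4,\dots,t\}$. If $s_*>1$, then $\pi_{s_*/2}\le2^\beta\pi_{s_*}$. So, by~\eqref{eq:conc}, given $\nu>s_*$ we have $\gap(\uX_{s_*})\ge c\sqrt{s_*}$ with probability at least $1/2$. The latter is trivially true if $s_*=1$. Now~\eqref{eq:survive} gives $\pi_t\ge c(s_*/t)^\beta\pi_{s_*}$. By the choice of $s_*$,
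\begin{equation}\label{eq:doubling}
\pi_s\le C(t/s)^\beta\pi_t,\qquad s\in\{1,2,4,\dots,t\}.
\end{equation}

\step{3} (Confinement.) For $C$ large,
\begin{equation}\label{eq:confine}
\bfP_{\uu}\bigl(\nu>t,\ \max_{k\le t}|\uX_k-\uu|>CH\bigr)\le\pi_t/4 .
\end{equation}
In case (iii), $\pi_t\ge c$ by~\eqref{eq:survive}, and Kolmogorov's inequality suffices. In case (ii), choose $\kappa>0$ with $\alpha(1/2-\kappa)>\beta$. By the Doob and Marcinkiewicz--Zygmund inequalities, for dyadic $s<t$ and any $A'>0$,
\[
\bfP_{\uu}\Bigl(\nu>s,\ \max_{s\le k\le2s}|\uX_k-\uX_s|>A'\sqrt t\,(s/t)^\kappa\Bigr)\le C(A')^{-\alpha}(s/t)^{\alpha(1/2-\kappa)}\pi_s .
\]
By~\eqref{eq:doubling}, these bounds sum to at most $C(A')^{-\alpha}\pi_t$. The probability that the first step exceeds $A'\sqrt t$ obeys the same bound, because $\pi_t\ge ct^{-\beta}$. Since $\sum_s(s/t)^\kappa\le C$, taking $A'$ large proves~\eqref{eq:confine}.

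\step{4} (Conclusion.) Let $f=(\hat U^*)^t\delta_{\uu}=\hat U^t(\uu,\cdot)$, and note that $(e^{E_n}/\zeta)^t\asymp1$. We have $\sum f\le C\pi_t$ and $\max f\le Ch^n\pi_{t/2}\le Ch^n\pi_t$. So $\|f\|\le Ch^{n/2}\pi_t$.

By~\eqref{eq:conc}--\eqref{eq:confine}, with probability at least $\pi_t/2$ the walks survive, stay below $CH$ and end with $\gap\ge cH$. The total tilt of such paths is bounded, and $\Delta\ge c$ near their rescaled endpoints. Hence $\la\iota f,\Delta\ra\ge ch^{n/2}\pi_t\ge c\|f\|$. Since $\|\iota\Phi-\Delta\|\to0$, we conclude that $\Phi(\uu)=\la f,\Phi\ra\ge c\|f\|$.\qed

\section{Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

Let $\mathcal S$ be an event determined by $k$ consecutive increments of $\uX$. Drop the potential and the ordering constraint, and sum over the starting point by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:free}
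\bbQ(\mathcal S)\le\|\Phi^*\|\,\|\Phi\|\,(e^{E_n}/\zeta)^k\,\bfP(\mathcal S).
\end{equation}
In the fixed case the prefactor is bounded for $k=2N_T$, and Donsker's theorem gives tightness.

Consider the growing case, with $L$ as in Lemma~\ref{lem:symbol}. Let $\Omega$ be the event that the $j$-th walk makes no step of modulus larger than $L$ during $[-N_T,N_T]$. By~\eqref{eq:free} with $k=1$,
\[
\bbQ(\Omega^c)\le CH^2\bfP(|\xi|>L)=CL^{2+\gamma}\bfP(|\xi|>L)\to0 .
\]
For $|s|\le1/L$, define $U_s$ as $U$, but with step weights $p(y)e^{sy}\1_{\{|y|\le L\}}$ for the $j$-th walk. By Lemma~\ref{lem:symbol}, the modulus of the modified symbol is at most $e^{C(s^2+h^2)}M$. So~\eqref{eq:MD} gives $\|U_s\|\le e^{C(s^2+h^2)}$. For times $i<i+k$ in $[-N_T,N_T]$, it follows that
\[
\bbE_{\bbQ}\bigl[e^{s(X^j_{i+k}-X^j_i)};\Omega\bigr]\le\zeta^{-k}\la\Phi^*,U_s^k\Phi\ra\le Ce^{Ck(s^2+h^2)} .
\]
Suppose that $t=kh^2\le1$. Put $\kappa=\gamma/(4+2\gamma)$ and $s=\pm ht^{-\kappa}$. Then $|s|\le h^{1-2\kappa}=1/L$ and $k(s^2+h^2)\le2$. Therefore, for every $r\ge1$,
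\[
\bbE_{\bbQ}\bigl[|x_j^\lambda(t')-x_j^\lambda(t'')|^r;\Omega\bigr]\le C_r|t'-t''|^{\kappa r},\qquad |t'-t''|\le1,
\]
first for lattice times and then, by linear interpolation, for all times in $[-T,T]$. Take $r>1/\kappa$ and apply Kolmogorov's criterion to $\1_\Omega\,(x_j^\lambda(\cdot)-x_j^\lambda(0))$.\qed

\appendix
\section{Discrete Sturm--Liouville operators}

For $f\in\ell_2(\bbN)$, let $\tilde f$ be the linear interpolation of $hx\mapsto h^{-1/2}f(x)$, with $\tilde f(0)=0$. Then
\begin{equation}\label{eq:interp}
h^{-2}\la\sfh f,f\ra=\tfrac{\sigma^2}{2}\|\tilde f'\|^2+h^{-2}\la V_\lambda f,f\ra,\qquad
\|\tilde f\|^2=\|f\|^2-\tfrac{h^2}{6}\|\tilde f'\|^2,
\end{equation}
and $\|\tilde f-\iota f\|\le h\|\tilde f'\|$. Choose the signs so that $\la\iota\chi_k,\varphi_k\ra\ge0$.

\begin{lemma}\label{lem:one}
\textbf{(a)} In the fixed case, for each $k$, $h^{-2}\varepsilon_k\to\sfe_k$, while $\iota\chi_k\to\varphi_k$ and $\tilde\chi_k'\to\varphi_k'$ in $\bbL_2$.

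\noindent\textbf{(b)} In the growing case, for all $k\le2n+1$,
\[
|h^{-2}\varepsilon_k-\sfe_k|\le Ch^2n^{4/3},\qquad \|\iota\chi_k-\varphi_k\|\le Chn^{1/3}.
\]
\end{lemma}

\begin{proof}
(a) Smooth functions with compact support in $(0,\infty)$ are a form core for $\mathsf L$. Sampling them and using the min--max principle gives $\limsup h^{-2}\varepsilon_k\le\sfe_k$. By~\eqref{eq:interp} and the lower bound in~\eqref{eq:V}, each sequence $\tilde\chi_k$ is then bounded in $H_0^1$ and precompact in $\bbL_2$. Subsequential limits are orthonormal, and lie in the form domain by Fatou's lemma.

Testing the eigenvalue equation against the core shows that the $k$-th limit is an eigenfunction of $-\mathsf L$, with eigenvalue $\lim h^{-2}\varepsilon_k\le\sfe_k$. By induction on $k$, it is $\varphi_k$. The two terms of the energy in~\eqref{eq:interp} are lower semicontinuous and their sum converges to $\sfe_k$. Hence $\|\tilde\chi_k'\|\to\|\varphi_k'\|$, and the derivatives converge strongly.

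(b) Let $k\le2n+2$. By~\eqref{eq:airy}, these $\sfe_k$ are $O(n^{2/3})$ and at mutual distances at least $cn^{-1/3}$. By convexity, $\int r\tilde f^2\,dr\le\sum_xhx\,f(x)^2$. Apply the min--max principle for $-\mathsf L$ to the span of $\tilde\chi_1,\dots,\tilde\chi_k$. By~\eqref{eq:interp} we get $\sfe_k(1-C\varepsilon_k)\le h^{-2}\varepsilon_k$, whence $h^{-2}\varepsilon_k\ge\sfe_k-Ch^2n^{4/3}$.

Now let $f_k(x)=h^{1/2}\varphi_k(hx)$. Then $\|\iota f_k-\varphi_k\|\le h\|\varphi_k'\|\le Chn^{1/3}$. The eigenvalue equation gives
\[
\varphi_k^{(4)}=2\varkappa^3\varphi_k'+\varkappa^6(r-\sfe_k)^2\varphi_k .
\]
On $r\ge\sfe_k$, the function $\varphi_k$ is a bounded multiple of $\mathrm{Ai}(\varkappa(r-\sfe_k))$. So $\|\varphi_k^{(4)}\|\le Cn^{4/3}$, and Taylor's formula yields
\[
\|(h^{-2}\sfh-\sfe_k)f_k\|\le Ch^2n^{4/3}.
\]
Thus $h^{-2}\sfh$ has an eigenvalue within $Ch^2n^{4/3}=o(n^{-1/3})$ of each $\sfe_k$. These eigenvalues are distinct, so $h^{-2}\varepsilon_k\le\sfe_k+Ch^2n^{4/3}$. This proves the first bound.

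For $k\le2n+1$, all other eigenvalues of $h^{-2}\sfh$ are at distance at least $cn^{-1/3}$ from $\sfe_k$. So the component of $f_k$ orthogonal to $\chi_k$ has norm at most $Ch^2n^{5/3}\le Chn^{1/3}$. The second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ff}]
The estimates on $\varepsilon_n$, $E_n$ and $g$ follow from Lemma~\ref{lem:one} and~\eqref{eq:airy}.

Consider the growing case. On the span of $\varphi_1,\dots,\varphi_{2n}$, the isometry $\varphi_k\mapsto\iota\chi_k$ differs from the inclusion by at most $C\sqrt n\,hn^{1/3}$ in norm. Its $n$-th tensor power therefore differs from the inclusion by at most $Chn^{11/6}\to0$. On $\An$, the Slater determinant of the $\iota\chi_i$, $i\in I$, equals $\iota\Psi_I$. Hence the isometry $\Delta_I\mapsto\iota\Psi_I$, defined on the span of the $\Delta_I$ with $I\subset\{1,\dots,2n\}$, is within $o(1)$ of the inclusion. In particular, $\|\iota\psi-\Delta\|\to0$.

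For these $I$, the excitation energies $h^{-2}(\sum_{i\in I}\varepsilon_i-E_n)$ and $\sum_{i\in I}\sfe_i-\mathsf D_n$ differ by at most $Ch^2n^{7/3}\to0$. For all other $I$, both are at least $cn^{2/3}\to\infty$. The convergence of the semigroups follows from their spectral decompositions.

In the fixed case, argue in the same way with a constant $k_0$ in place of $2n$, using Lemma~\ref{lem:one}(a), and let $k_0\to\infty$ after $N\to\infty$.
\end{proof}

\end{document}
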